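\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hz}{\widehat z}
\newcommand{\hZ}{\widehat Z}
\newcommand{\hV}{\widehat V}

\begin{document}
\title{Sharp thresholds for the benefit of migration\\ in a two-species nutrient taxis system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A motile and a sessile population competing for a non-renewable nutrient are considered in smoothly bounded domains of any dimension. Krzy\.zanowski, Winkler and Wrzosek showed that the motile one gains an advantage if the initial nutrient density $w_0$ is uniformly small and satisfies a gradient bound. These hypotheses are replaced here by an explicit and optimal condition on the total amount of nutrient. For abundant nutrient a critical value of the ratio $\alpha$ of the proliferation rates is found, namely $\alpha_\star=1+\ln(\max w_0/\min w_0)$. If $\alpha>\alpha_\star$, the sessile species prevails for all motility parameters of its competitor. If $\alpha<\alpha_\star$, the motile species prevails for suitable such parameters, and its largest possible advantage is determined to leading order.
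\end{abstract}

\section{Introduction}
This work deals with two populations which feed on the same nutrient. The nutrient is not replenished, and only one of the populations can move. We ask how large a disadvantage in proliferation this ability can make up for.

The model we use was introduced by Krzy\.zanowski, Winkler and Wrzosek \cite{KWW}. With $u$ and $v$ denoting the densities of the motile and the sessile species, and $w$ that of the nutrient, its normalized form is
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=D\Delta u-\chi\nabla\cdot(u\nabla w)+uw, & x\in\Omega,\ t>0,\\[1mm]
v_t=\alpha vw, & x\in\Omega,\ t>0,\\[1mm]
w_t=\Delta w-\beta uw-\gamma vw, & x\in\Omega,\ t>0,\\[1mm]
\partial_\nu u=\partial_\nu w=0, & x\in\pO,\ t>0,\\[1mm]
(u,v,w)(x,0)=(u_0,v_0,w_0)(x),\qquad & x\in\Omega.
\end{array}\right.
\end{equation}
Throughout, $\Omega\subset\R^n$, $n\ge1$, is a bounded domain with smooth boundary, the parameters $D,\chi,\alpha,\beta,\gamma$ are positive, and
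\begin{equation}\label{init}
u_0\in C^0(\bom),\quad v_0\in W^{2,\infty}(\Omega)\quad\mbox{and}\quad w_0\in W^{1,\infty}(\Omega)\quad\mbox{are positive in }\bom.
\end{equation}
We write $\av{\psi}:=\frac1{|\Omega|}\io\psi$ and measure the state of the competition by
\[
I(t):=\av{\ln\frac{v(\cdot,t)}{u(\cdot,t)}},\qquad I_0:=\av{\ln\frac{v_0}{u_0}},
\]
which up to the factor $|\Omega|$ is the quantity used in \cite{KWW}.

For constant initial data with $u_0=v_0$, the final value of $I$ has the sign of $\alpha-1$, so that proliferation alone decides. The main result of \cite{KWW} shows that migration can change this. If $n\le5$, $\Omega$ is convex and $u_0$ is not constant, then for any $\alpha$ the weak solutions constructed there satisfy $I(t)\le I_0-C$ for a.e.\ large $t$, with some $C>0$, provided that
\begin{equation}\label{old}
\io\frac{|\nabla w_0|^2}{w_0}\le M\qquad\mbox{and}\qquad\|w_0\|_{L^\infty(\Omega)}\le\sigma(M).
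\end{equation}
The small number $\sigma(M)$ stems from a compactness argument. Larger amounts of nutrient were examined in \cite{KWW} by simulations, in which both outcomes occur.

Subsequent work on related systems has mostly gone in two directions. The first concerns solvability and stabilization for the one-species problem $u_t=\Delta u-\nabla\cdot(u\nabla w)$, $w_t=\Delta w-uw$. Here the results of \cite{Tao,TW} were extended to weak solutions in arbitrary smoothly bounded domains by Lankeit and Winkler \cite{LW}, and a recent preprint by Shi, Wang and Yang \cite{SWY} asserts global classical solvability in all dimensions. A variant with two motile species is treated in \cite{RX}. The second direction concerns competition between a moving and a non-moving population in two-component models, for which we refer to \cite{WL,LS}. On the experimental side, a trade-off between motility and growth was shown in \cite{Gude} to shape the competition of bacteria for a nutrient patch. For the outcome of competition in \eqref{0}, however, we know of no result beyond that of \cite{KWW}, and in particular of none for large $w_0$.

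\medskip\noindent
{\bf Main results.}\quad
Like \cite{KWW}, we work with weak solutions obtained as limits of solutions to regularized problems. We call them {\em limit solutions} (Definition \ref{defi}), and our statements apply to each of them. The first theorem is preparatory. It shows that the competition has a well-defined outcome, which is approached at a rate depending on $w_0$ only through its mass.

\begin{theo}\label{theo1}
Assume \eqref{init}. Then \eqref{0} has a limit solution. To each limit solution there belong a number $u_\infty\ge\av{u_0}$ and a function $v_\infty\in L^\infty(\Omega)$ with $v_\infty\ge v_0$ such that the following holds with
\[
I_\infty:=\av{\ln v_\infty}-\ln u_\infty .
\]
For all $M>0$ there is $C>0$, independent of $w_0$, such that if $\av{w_0}\le M$, then for a.e.\ $t>C$ we have $\ln u(\cdot,t)\in L^1(\Omega)$,
\[
\|u(\cdot,t)-u_\infty\|_{L^2(\Omega)}+\Big\|\ln\frac{v_\infty}{v(\cdot,t)}\Big\|_{L^\infty(\Omega)}+\|w(\cdot,t)\|_{L^\infty(\Omega)}\le Ce^{-t/C}
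\quad\mbox{and}\quad |I(t)-I_\infty|\le\frac Ct .
\]
\end{theo}

The existence part is obtained by combining the energy of \cite{KWW} with the method of \cite{LW}. To state our replacement for \eqref{old}, we let
\[
J:=\ln\av{u_0}-\av{\ln u_0},
\]
which is positive unless $u_0$ is constant. For $\mu\ge0$ we let $h=h(\mu)\ge\min v_0$ be the unique number with $\av{(h-v_0)_+}=\mu$, and put
\begin{equation}\label{H}
H(\mu):=\av{\ln\frac{\max\{h,v_0\}}{v_0}}.
\end{equation}
Then $H$ is an increasing homeomorphism of $[0,\infty)$, and $H(\mu)\le\ln(1+\mu/\min v_0)$ by Jensen's inequality.

\begin{theo}\label{theo2}
Assume \eqref{init} with $u_0\not\equiv const.$ In i) and ii), let $\mu>0$ be such that $H(\mu)<J$, and let $0<C<J-H(\mu)$.

i) There is $T>0$ such that for all $w_0$ with $\frac\alpha\gamma\av{w_0}\le\mu$, every limit solution satisfies
\begin{equation}\label{benefit}
I(t)\le I_0-C\qquad\mbox{for a.e. }t>T.
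\end{equation}

ii) If $n\ge3$, then for all $x_0\in\Omega$ and $M>0$ there are $r>0$ and $T>0$ such that \eqref{benefit} holds whenever
\begin{equation}\label{patch}
\av{w_0}\le M\qquad\mbox{and}\qquad\frac\alpha\gamma\av{w_0\one_{\Omega\setminus B_r(x_0)}}\le\mu .
\end{equation}

iii) Every limit solution satisfies
\begin{equation}\label{twosided}
-J-\ln\Big(1+\frac{\av{w_0}}{\beta\av{u_0}}\Big)\le I_\infty-I_0\le-J+H\Big(\frac\alpha\gamma\av{w_0}\Big).
\end{equation}
The function $H$ cannot be lowered at any point: given positive $\mu,\rho$ and $\eta$, there is $w_0$ with $\av{w_0}=\rho\mu$ such that $I_\infty-I_0\ge-J+H(\mu)-\eta$ whenever $\alpha$ is sufficiently large and $\gamma=\rho\alpha$.
\end{theo}

Part i) contains \cite[Theorem 1.2]{KWW}, and needs neither convexity, nor $n\le5$, nor any bound on $\nabla w_0$ or $\max w_0$. The motile species benefits as soon as
\[
\frac\alpha\gamma\av{w_0}<H^{-1}(J),\qquad\mbox{for instance if}\quad\av{w_0}<\frac\gamma\alpha\,(e^J-1)\min v_0 ,
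\]
and by iii) the threshold $H^{-1}(J)$ is the largest one valid for all values of the parameters. Moreover, \eqref{twosided} shows that the gain tends to exactly $J$ as $\av{w_0}\to0$; the proof in \cite{KWW} gives $J/32$. Part ii) admits arbitrarily large amounts of nutrient at fixed parameters, if the excess is sufficiently concentrated.

The gain $J$ is due to the spreading of $u_0$, and it vanishes for constant $u_0$. Our third theorem describes a different benefit, which arises when food is abundant and which requires no inhomogeneity of $u_0$ or $v_0$. We let
\begin{equation}\label{phi}
w_0=\sigma\phi,\qquad\mbox{where }\phi\in W^{2,\infty}(\Omega)\mbox{ is positive in $\bom$ with }\max\phi=1,
\end{equation}
and consider $\sigma\to\infty$. Define
\[
\alpha_\star:=1+\ln\frac{\max\phi}{\min\phi},\qquad
s_\alpha:=\left\{\begin{array}{ll}\alpha&\mbox{if }\alpha\le1,\\ e^{\alpha-1}&\mbox{if }\alpha>1,\end{array}\right.\qquad
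\Lambda:=\av{\min\{1,s_\alpha\phi\}}-\min\Big\{1,\frac{\alpha_\star}\alpha\Big\}.
\]
Since $s_\alpha\min\phi<1$ if and only if $\alpha<\alpha_\star$, we have
\[
\sgn\Lambda=\sgn(\alpha-\alpha_\star).
\]
Besides $I_\infty$ we consider the fraction of the nutrient that is consumed by the motile species, which is
\[
\Theta:=\frac{\beta(u_\infty-\av{u_0})}{\av{w_0}}\in[0,1].
\]

\begin{theo}\label{theo3}
Fix $\alpha,\beta,\gamma,u_0,v_0$ and $\phi$ as in \eqref{init} and \eqref{phi}. For each $\sigma>0$ let $D=D(\sigma)$ and $\chi=\chi(\sigma)$ be positive, and take any limit solution of \eqref{0}.

i) For every choice of $D(\sigma)$ and $\chi(\sigma)$,
\begin{equation}\label{3i}
\liminf_{\sigma\to\infty}\frac{I_\infty}{\ln\sigma}\ge\Lambda
\qquad\mbox{and}\qquad
\limsup_{\sigma\to\infty}\Theta\le\frac{\int_{\{s_\alpha\phi\le1\}}\phi}{\io\phi}.
\end{equation}

ii) Suppose that
\begin{equation}\label{regime}
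\inf_\sigma\chi>0,\qquad\frac{\chi\sigma}D\to\infty\quad\mbox{as }\sigma\to\infty,\qquad\mbox{and}\qquad\frac{\chi\sigma}D\le\ln\ln\sigma\quad\mbox{for large }\sigma.
\end{equation}
Then as $\sigma\to\infty$,
\begin{equation}\label{exponents}
\frac{\ln u_\infty}{\ln\sigma}\to\min\Big\{1,\frac{\alpha_\star}\alpha\Big\}
\qquad\mbox{and}\qquad
\frac{\ln v_\infty}{\ln\sigma}\to\min\{1,s_\alpha\phi\}\quad\mbox{in }L^1(\Omega),
\end{equation}
and we have
\begin{equation}\label{3ii}
\lim_{\sigma\to\infty}\frac{I_\infty}{\ln\sigma}=\Lambda
\qquad\mbox{and}\qquad
\liminf_{\sigma\to\infty}\Theta\ge\frac{\int_{\{s_\alpha\phi<1\}}\phi}{\io\phi}.
\end{equation}
\end{theo}

Migration thus moves the critical ratio of proliferation rates from $1$ to $\alpha_\star$, and no further. If $\alpha>\alpha_\star$, then $I_\infty\to+\infty$ uniformly with respect to $D$ and $\chi$. If $\alpha<\alpha_\star$, then $I_\infty\to-\infty$ for each fixed $\chi>0$ and, e.g., $D=\chi\sigma/\ln\ln\sigma$. The benefit extends to total biomass. Indeed, given any $\alpha$, we may take $\phi<1/s_\alpha$ outside a small ball, so that the lower bound for $\Theta$ is as close to $1$ as we wish, even when $u_0=v_0\equiv1$. For constant $w_0$ we have $\alpha_\star=1$. If in that case $\alpha>1$ and $u_0=v_0\not\equiv const.$, then Theorems \ref{theo2} and \ref{theo3} show that at fixed parameters $I_\infty$ is negative for small and positive for large $\sigma$, as observed numerically in \cite[Figure 1]{KWW}.

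The value of $\alpha_\star$ can be understood as follows. On the time scale $s=\alpha\sigma t/\ln\sigma$, the sessile species on its own exhausts the nutrient at $x$ when $s=1/\phi(x)$, so the richest sites are emptied first. The best site still available at time $s<1/\min\phi$ has $\phi=\min\{1,1/s\}$, and the integral of this function is $\alpha_\star$. The proof has to deal with the fact that $u$ may concentrate and alter $w$ precisely where it sits. We avoid pointwise bounds for $u$ altogether. Part i) rests on $L^1$ estimates which use only the mass balance of $u$ (Lemmata \ref{lem_comp} and \ref{lem_growth}). Part ii) rests on a weighted integral of a small negative power of $u$ (Lemma \ref{lem_neg}).

We point out that $D$ grows with $\sigma$ in \eqref{regime}. After multiplying time by $\sigma$ and dividing all densities by $\sigma$, this regime describes a small inoculum on a slowly diffusing nutrient, with taxis dominating the random motion of the cells. For $\alpha<\alpha_\star$ and {\em fixed} $D$ and $\chi$, we obtain only the bounds \eqref{3i}, and we do not determine the sign of $I_\infty$ for large $\sigma$.

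\section{Regularization, global solvability and stabilization}
\subsection{Approximate problems and limit solutions}
We fix a concave $F\in C^\infty([0,\infty))$ such that $F(s)=s$ on $[0,1]$ and that $F$ is constant on $[2,\infty)$. For $\eps\in(0,1)$ we let $F_\eps(s):=F(\eps s)/\eps$, so that
\begin{equation}\label{F1}
0\le F_\eps'\le1\qquad\mbox{and}\qquad0\le F_\eps(s)\le s,
\end{equation}
as well as
\begin{equation}\label{F2}
sF_\eps'(s)\le F_\eps(s)\quad\mbox{for }s\ge0\qquad\mbox{and}\qquad F_\eps(s)=s\quad\mbox{for }s\le1/\eps .
\end{equation}
This is one of the families admitted in \cite{KWW}, and as there we consider
\begin{equation}\label{0eps}
\left\{\begin{array}{l}
u_{\eps t}=D\Delta u_\eps-\chi\nabla\cdot\big(u_\eps F_\eps'(u_\eps)\nabla w_\eps\big)+F_\eps(u_\eps)w_\eps,\\[1mm]
v_{\eps t}=\alpha v_\eps w_\eps,\\[1mm]
w_{\eps t}=\Delta w_\eps-\beta F_\eps(u_\eps)w_\eps-\gamma v_\eps w_\eps,
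\end{array}\right.
\end{equation}
with the boundary and initial conditions from \eqref{0}. By \cite[Lemma 2.1]{KWW}, this problem has a positive global classical solution, which is continuous in $\bom\times[0,\infty)$ and satisfies $w_\eps\in C^0([0,\infty);W^{1,p}(\Omega))$ for all finite $p$. This standard fact relies on the boundedness of $F_\eps$ and of $s\mapsto sF_\eps'(s)$, and involves neither the dimension nor convexity.

\begin{defi}\label{defi}
A triple of nonnegative functions $u,w\in L^1_{loc}([0,\infty);W^{1,1}(\Omega))$ and $v\in L^1_{loc}(\bom\times[0,\infty))$, with $w$ locally bounded and $u\nabla w$ locally integrable in $\bom\times[0,\infty)$, is a {\em global weak solution} of \eqref{0} if for all $\varphi\in C_0^\infty(\bom\times[0,\infty))$,
\begin{align*}
\io u_0\varphi(\cdot,0)+\int_0^\infty\!\!\io\big\{u\varphi_t-(D\nabla u-\chi u\nabla w)\cdot\nabla\varphi+uw\varphi\big\}&=0,\\
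\io v_0\varphi(\cdot,0)+\int_0^\infty\!\!\io\big\{v\varphi_t+\alpha vw\varphi\big\}&=0,\\
\io w_0\varphi(\cdot,0)+\int_0^\infty\!\!\io\big\{w\varphi_t-\nabla w\cdot\nabla\varphi-(\beta u+\gamma v)w\varphi\big\}&=0.
\end{align*}
It is a {\em limit solution} if moreover $(u_\eps,v_\eps,w_\eps)\to(u,v,w)$ in $L^1_{loc}(\bom\times[0,\infty))$ along some sequence $\eps=\eps_j\searrow0$.
\end{defi}

Property \eqref{F2} is used only in Lemmata \ref{lem_ex} and \ref{lem_neg}. Hence the estimates in Theorems \ref{theo1}, \ref{theo2} and \ref{theo3} i) also hold for the solutions obtained in \cite{KWW} from any other family admitted there. Within proofs that concern \eqref{0eps} only, we omit the index $\eps$ on the solution.

We first collect some elementary properties, writing
\[
\kappa:=\gamma\min v_0,\qquad W_\eps(\cdot,t):=\int_0^tw_\eps,\qquad A_\eps(\cdot,t):=\beta\int_0^tF_\eps(u_\eps)w_\eps .
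\]

\begin{lem}\label{lem_basic}
There is $c_\Omega>0$, depending only on $\Omega$, such that for all $\eps\in(0,1)$,
\begin{equation}\label{wdecay}
w_\eps\le\|w_0\|_{L^\infty(\Omega)}e^{-\kappa t}\quad\mbox{for }t\ge0
\qquad\mbox{and}\qquad
w_\eps\le c_\Omega\av{w_0}e^{-\kappa t}\quad\mbox{for }t\ge1 .
\end{equation}
Moreover,
\begin{equation}\label{massgrowth}
0\le\frac d{dt}\av{u_\eps}=\av{F_\eps(u_\eps)w_\eps}\le\|w_\eps\|_{L^\infty(\Omega)}\av{u_\eps}.
\end{equation}
As $t\to\infty$, the functions $\av{u_\eps}$, $W_\eps$, $A_\eps$ and $v_\eps=v_0e^{\alpha W_\eps}$ increase to limits $u_{\eps\infty}$, $W_{\eps\infty}$, $A_{\eps\infty}$ and $v_{\eps\infty}$, which satisfy
\begin{equation}\label{balance}
\beta(u_{\eps\infty}-\av{u_0})+\frac\gamma\alpha\av{v_{\eps\infty}-v_0}=\av{w_0}
\end{equation}
and
\begin{equation}\label{ell}
-\Delta W_{\eps\infty}+\frac\gamma\alpha(v_{\eps\infty}-v_0)=w_0-A_{\eps\infty},
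\qquad\av{A_{\eps\infty}}=\beta(u_{\eps\infty}-\av{u_0}).
\end{equation}
Both $W_\eps(\cdot,t)$ and $W_{\eps\infty}$ belong to $W^{2,2}(\Omega)$ and have vanishing normal derivative.
\end{lem}
\begin{proof}
As $v\ge v_0$, comparison gives $w\le e^{-\kappa t}e^{t\Delta}w_0$ with the Neumann heat semigroup $(e^{t\Delta})_{t\ge0}$. This implies \eqref{wdecay}, and \eqref{massgrowth} follows by integrating the first equation. Integration of the third equation in time yields
\begin{equation}\label{Weq}
W_t=w=\Delta W+w_0-A-\frac\gamma\alpha(v-v_0),
\end{equation}
along with the Neumann condition. Since $F_\eps$ is bounded, \eqref{wdecay} shows that $W$, $A$, $v$ and hence $\Delta W$ are bounded and converge uniformly as $t\to\infty$. Elliptic regularity now gives the last assertion and \eqref{ell}, and \eqref{balance} is the average of \eqref{ell}.
\end{proof}

\subsection{Global solvability in arbitrary domains}
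The energy in the next proof is that of \cite[Lemma 2.4]{KWW}. The treatment of the boundary integral and of the taxis flux is taken from \cite{LW}.

\begin{lem}\label{lem_ex}
If \eqref{init} holds, then \eqref{0} has a limit solution.
\end{lem}
\begin{proof}
By \cite[Lemmata 3.2 and 3.3]{LW}, there is $c_1>0$ such that all positive $\psi\in C^2(\bom)$ with $\partial_\nu\psi=0$ on $\pO$ satisfy
\begin{equation}\label{LWineq}
\io\frac{|D^2\psi|^2}\psi\le c_1\io\psi|D^2\ln\psi|^2,
\qquad
\int_{\pO}\frac{\partial_\nu|\nabla\psi|^2}\psi\le\io\psi|D^2\ln\psi|^2+c_1\io|\nabla\psi| .
\end{equation}
The three summands of
\[
\mathcal F:=\beta\io(u_\eps\ln u_\eps+1)+\frac{\gamma\chi}{2\alpha}\io\frac{|\nabla v_\eps|^2}{v_\eps}+\frac\chi2\io\frac{|\nabla w_\eps|^2}{w_\eps}
\]
are nonnegative. When they are differentiated, the integrals of $F_\eps'(u_\eps)\nabla u_\eps\cdot\nabla w_\eps$ and of $\nabla v_\eps\cdot\nabla w_\eps$ cancel, and there remains
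\begin{multline*}
\mathcal F'+\beta D\io\frac{|\nabla u_\eps|^2}{u_\eps}+\chi\io w_\eps|D^2\ln w_\eps|^2
+\frac\chi2\io\big(\beta F_\eps(u_\eps)+\gamma v_\eps\big)\frac{|\nabla w_\eps|^2}{w_\eps}\\
=\frac\chi2\int_{\pO}\frac{\partial_\nu|\nabla w_\eps|^2}{w_\eps}
+\frac{\gamma\chi}2\io w_\eps\frac{|\nabla v_\eps|^2}{v_\eps}
+\beta\io F_\eps(u_\eps)w_\eps(1+\ln u_\eps).
\end{multline*}
By Lemma \ref{lem_basic}, $w_\eps$, $v_\eps$ and $\av{u_\eps}$ are bounded independently of $\eps$. In view of \eqref{LWineq}, the right-hand side is therefore at most $\frac\chi2\io w_\eps|D^2\ln w_\eps|^2+c_2(1+\mathcal F)$ with some $c_2>0$. Gronwall's lemma shows that for all $T>0$,
\[
\sup_{\eps\in(0,1)}\int_0^T\!\!\io\Big\{\frac{|\nabla u_\eps|^2}{u_\eps}+|D^2w_\eps|^2+F_\eps(u_\eps)|\nabla w_\eps|^2\Big\}<\infty .
\]
The Gagliardo--Nirenberg inequality, applied to $\sqrt{u_\eps}$, now bounds $u_\eps$ in $L^{\frac{n+2}n}(\Omega\times(0,T))$. By \eqref{F1} and \eqref{F2},
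\[
|\nabla u_\eps|+|u_\eps F_\eps'(u_\eps)\nabla w_\eps|\le\sqrt{u_\eps}\,\Big\{\frac{|\nabla u_\eps|}{\sqrt{u_\eps}}+\sqrt{F_\eps(u_\eps)}\,|\nabla w_\eps|\Big\},
\]
so the left-hand side is bounded in $L^{\frac{n+2}{n+1}}(\Omega\times(0,T))$. Consequently $u_{\eps t}$ is bounded in $L^1((0,T);(W^{1,n+2}(\Omega))^\star)$, and $w_{\eps t}$ is bounded in $L^1(\Omega\times(0,T))$.

The Aubin--Lions lemma provides a sequence $\eps_j\searrow0$ along which $u_\eps\to u$, $w_\eps\to w$ and $\nabla w_\eps\to\nabla w$ in $L^1_{loc}(\bom\times[0,\infty))$ and a.e., and along which $\nabla u_\eps\rightharpoonup\nabla u$ in $L^{\frac{n+2}{n+1}}_{loc}(\bom\times[0,\infty))$. Then $v_\eps\to v:=v_0\exp(\alpha\int_0^tw)$ in $L^1_{loc}(\bom\times[0,\infty))$. By Vitali's theorem, also $F_\eps(u_\eps)\to u$ and $u_\eps F_\eps'(u_\eps)\nabla w_\eps\to u\nabla w$ in this space. We may thus pass to the limit in the weak form of \eqref{0eps}.
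\end{proof}

\subsection{Uniform stabilization. Proof of Theorem \ref{theo1}}
We need decay estimates in which $w_0$ enters only through its mass. They will follow from differential inequalities with superlinear absorption. The second of these refines \cite[Lemma 3.3]{KWW}.

\begin{lem}\label{lem_stab}
For all $M>0$ there is $C>0$ such that whenever $\av{w_0}\le M$, $\eps\in(0,1)$ and $t>C$,
\begin{equation}\label{stab1}
\|u_\eps(\cdot,t)-u_{\eps\infty}\|_{L^2(\Omega)}+\Big\|\ln\frac{v_{\eps\infty}}{v_\eps(\cdot,t)}\Big\|_{L^\infty(\Omega)}+\|w_\eps(\cdot,t)\|_{L^\infty(\Omega)}\le Ce^{-t/C}
\end{equation}
and
\begin{equation}\label{stab2}
0\le\ln u_{\eps\infty}-\av{\ln u_\eps(\cdot,t)}\le\frac Ct .
\end{equation}
\end{lem}
\begin{proof}
All positive constants $c,c_i$ and times $t_i$ in this proof are independent of $w_0$ and $\eps$. Let $\omega:=\|w\|_{L^\infty(\Omega)}$ and $\bar u:=\av u$. By Lemma \ref{lem_basic} we have $\av{u_0}\le\bar u\le\av{u_0}+M/\beta$, and
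\begin{equation}\label{tails}
\omega+(u_\infty-\bar u)+\|\ln(v_\infty/v)\|_{L^\infty(\Omega)}\le ce^{-\kappa t}\qquad\mbox{for }t\ge1 .
\end{equation}
Let $X:=\io(u-\bar u)^2$. Integration by parts and \eqref{F1} give
\begin{align*}
X'&\le-D\io|\nabla u|^2+\frac{\chi^2}D\io u^2|\nabla w|^2+2\omega\io u^2,\\
\frac d{dt}\io u^2w^2&\le-(2-4\chi\omega)\io u^2|\nabla w|^2+(4D+4+2\chi\omega)\,\omega\io u|\nabla u||\nabla w|+2\omega^3\io u^2 .
\end{align*}
By \eqref{tails} and Young's inequality, there is $t_1\ge1$ such that $y:=X+\frac{\chi^2}D\io u^2w^2$ satisfies
\[
y'\le-\frac D2\io|\nabla u|^2+c\,\omega(X+1)\qquad\mbox{and}\qquad y\le2X+c\,\omega^2\qquad\mbox{for }t\ge t_1.
\]
Since $u-\bar u$ is bounded in $L^1(\Omega)$, the inequalities of Poincar\'e and Nash show that $X+X^{1+2/n}\le c\io|\nabla u|^2$. After enlarging $t_1$ we thus have
\[
y'+c_1\big(y+y^{1+2/n}\big)\le c_2e^{-\kappa t}\qquad\mbox{for }t\ge t_1 .
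\]
The superlinear term bounds $y(t_1+1)$ independently of $y(t_1)$, and the linear term then gives exponential decay. Together with \eqref{tails} this proves \eqref{stab1}.

Next let $f:=\ln(u/\bar u)$ and $Y:=-\io f+\frac{\chi^2}{4D}\io w^2$, noting that $-\io f\ge0$ by Jensen's inequality. We have
\[
\frac d{dt}\io\ln u\ge\frac D2\io|\nabla f|^2-\frac{\chi^2}{2D}\io|\nabla w|^2
\qquad\mbox{and}\qquad
\frac d{dt}\io w^2\le-2\io|\nabla w|^2,
\]
so that $Y'\le-\frac D2\io|\nabla f|^2+|\Omega|\omega$ by \eqref{massgrowth}. Since $X$ decays, there is $t_2$ such that for $t\ge t_2$ the set $E:=\{u\ge\bar u/2\}$ has measure at least $|\Omega|/2$. On $E$ we have $|f|\le2|u-\bar u|/\bar u$. As
\[
|E|^{1/2}|\av f|\le\|f-\av f\|_{L^2(\Omega)}+\|f\|_{L^2(E)},
\]
Poincar\'e's inequality yields $Y^2\le c\io|\nabla f|^2+cX+c\,\omega^4$. Therefore
\[
Y'+c_3Y^2\le c_4e^{-t/c_4}\qquad\mbox{for }t\ge t_2 .
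\]
For large $c_5$, the function $c_5/(t-t_2)$ is a supersolution of this inequality, and hence bounds $Y$ for $t>t_2$. In view of \eqref{tails}, this gives \eqref{stab2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
Existence was shown in Lemma \ref{lem_ex}. Given any limit solution, we pass to a subsequence of $(\eps_j)$ such that for a.e.\ $t>0$ the three components converge in $L^1(\Omega)$ and a.e.\ in $\Omega$. By \eqref{stab1}, $(u_{\eps_j\infty})$ is then a Cauchy sequence. Let $u_\infty$ be its limit and $v_\infty:=v_0\exp(\alpha\int_0^\infty w)$. Thanks to \eqref{wdecay},
\begin{equation}\label{conv}
u_{\eps\infty}\to u_\infty\qquad\mbox{and}\qquad\ln v_{\eps\infty}\to\ln v_\infty\quad\mbox{in }L^1(\Omega)\qquad\mbox{as }\eps=\eps_j\searrow0 .
\end{equation}
Now \eqref{stab1} carries over to the limit by lower semicontinuity. The right inequality in \eqref{stab2} carries over by Fatou's lemma applied to $u_\eps-\ln u_\eps\ge0$, which also shows that $\ln u(\cdot,t)\in L^1(\Omega)$. The left one holds by Jensen's inequality, because $\av{u(\cdot,t)}\le u_\infty$. The estimate for $I(t)-I_\infty$ follows.
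\end{proof}

\section{Benefit under a condition on the nutrient mass}
The definitions of $I_\infty$ and $J$ give
\begin{equation}\label{split}
I_\infty-I_0=-J+\av{\ln\frac{v_\infty}{v_0}}-\ln\frac{u_\infty}{\av{u_0}}.
\end{equation}
The last term is favorable, so our task is to estimate the growth of the sessile species.

\subsection{Estimating the growth of the sessile species}
The basic bound uses only the balance law \eqref{balance}. Its refinement for $n\ge3$ exploits a known feature of elliptic equations with exponential absorption, namely that they do not admit point sources in these dimensions (see \cite{BLOP}).

\begin{lem}\label{lem_vup}
For all $\eps\in(0,1)$ we have $\av{\ln(v_{\eps\infty}/v_0)}\le H(\frac\alpha\gamma\av{w_0})$. If $n\ge3$, then for all $x_0\in\Omega$ and all positive $M,\mu,\eta$ there is $r>0$ such that \eqref{patch} implies $\av{\ln(v_{\eps\infty}/v_0)}\le H(\mu)+\eta$ for all $\eps\in(0,1)$.
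\end{lem}
\begin{proof}
The first claim follows from \eqref{balance} and Proposition \ref{prop_jensen}. For the second, let $r$ be so small that the closure of $B:=B_{2r}(x_0)$ lies in $\Omega$. By Jensen's inequality on $B$ and \eqref{balance},
\[
\av{\one_B\,\alpha W_\infty}=\av{\one_B\ln\frac{v_\infty}{v_0}}\le e_r:=\frac{|B|}{|\Omega|}\ln\Big(1+\frac{\alpha M|\Omega|}{\kappa|B|}\Big).
\]
We test \eqref{ell} by a smooth $\zeta$ such that $0\le\zeta\le1$, $\zeta=0$ in $B_r(x_0)$, $\zeta=1$ outside $B$ and $|\Delta\zeta|\le cr^{-2}$, with $c=c(n)$. Using \eqref{patch} we get
\[
\av{\one_{\Omega\setminus B}(v_\infty-v_0)}\le\frac\alpha\gamma\av{\zeta w_0+W_\infty\Delta\zeta}\le\mu+\frac{c\,e_r}{\gamma r^2}.
\]
Proposition \ref{prop_jensen}, applied to the function which equals $v_0$ in $B$ and $v_\infty$ elsewhere, now gives
\[
\av{\ln\frac{v_\infty}{v_0}}\le H\Big(\mu+\frac{c\,e_r}{\gamma r^2}\Big)+e_r .
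\]
As $n\ge3$, we have $e_r/r^2\to0$ as $r\to0$.
\end{proof}

In the opposite direction, a sessile species which feeds quickly consumes the nutrient before it can diffuse.

\begin{lem}\label{lem_vlow}
Fix $w_0$ and $\rho>0$, and let $\gamma=\rho\alpha$. Then as $\alpha\to\infty$, uniformly in $\eps\in(0,1)$,
\[
u_{\eps\infty}\to\av{u_0}\qquad\mbox{and}\qquad\av{\ln\frac{v_{\eps\infty}}{v_0}}\ge\av{\ln\Big(1+\frac{w_0}{\rho v_0}\Big)}-o(1).
\]
\end{lem}
\begin{proof}
By \eqref{wdecay} and \eqref{massgrowth}, $\av{u_0}\le u_\infty\le\av{u_0}\exp(\|w_0\|_{L^\infty(\Omega)}/\kappa)$. Since $\kappa\to\infty$, this proves the first claim and shows that $\av{A_\infty}\to0$. From $v_\infty=v_0e^{\alpha W_\infty}$ and Young's inequality we obtain
\[
-\av{\frac{\Delta W_\infty}{v_\infty}}=-\av{\frac{\alpha|\nabla W_\infty|^2+\nabla W_\infty\cdot\nabla\ln v_0}{v_\infty}}\le\frac1{4\alpha}\av{\frac{|\nabla\ln v_0|^2}{v_0}}.
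\]
Using $\ln\xi\le\xi-1$ and \eqref{ell}, we conclude that
\[
\av{\ln\frac{v_0+w_0/\rho}{v_\infty}}\le\av{\frac{v_0+w_0/\rho}{v_\infty}-1}=\av{\frac{A_\infty-\Delta W_\infty}{\rho v_\infty}}\le o(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{theo2}}
\begin{proof}[Proof of Theorem \ref{theo2}]
By \eqref{conv}, Lemmata \ref{lem_vup} and \ref{lem_vlow} remain valid for limit solutions. The same is true of the bounds $\av{u_0}\le u_\infty\le\av{u_0}+\av{w_0}/\beta$ from \eqref{balance}. Hence \eqref{split} yields \eqref{twosided}, and i) follows from the estimate for $|I(t)-I_\infty|$ in Theorem \ref{theo1} with $M:=\gamma\mu/\alpha$. Part ii) is obtained in the same way from the second claim of Lemma \ref{lem_vup}, with any $\eta\in(0,J-H(\mu)-C)$.

For the last statement of iii), let $h=h(\mu)$, pick $\theta\in(0,1)$ with $\theta H(\mu)<\eta$, and put
\[
w_0:=\rho\big\{(1-\theta)(h-v_0)_++\theta\mu\big\}.
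\]
This function satisfies \eqref{init} and $\av{w_0}=\rho\mu$, and by concavity $\av{\ln(1+\frac{w_0}{\rho v_0})}\ge(1-\theta)H(\mu)$. The claim thus results from Lemma \ref{lem_vlow} and \eqref{split}.
\end{proof}

\section{Competition for abundant nutrient}
\subsection{A weighted functional with a negative exponent}
For nonnegative $\psi\in L^\infty(\Omega)$ and $k\ge0$, let
\[
Q_k[\psi]:=\frac{\av{\psi e^{k\psi}}}{\av{e^{k\psi}}}.
\]
The derivative with respect to $k$ is a variance, and we have
\begin{equation}\label{Qmon}
Q_0[\psi]=\av\psi\qquad\mbox{and}\qquad Q_k[\psi]\nearrow\|\psi\|_{L^\infty(\Omega)}\quad\mbox{as }k\nearrow\infty .
\end{equation}
If diffusion and taxis were in exact balance, $u$ would be a multiple of $e^{kw}$ with $k=\chi/D$, and its mass would grow at the rate $Q_k[w]$. The next lemma turns this into a lower bound for $u_\infty$, without requiring $u$ to be near such a profile. The substitution $ue^{-kw}$ is classical (see e.g.\ \cite{FT}), and so are functionals $\io u^p\varphi(w)$ with $p>1$ for small $w$ (see \cite{Tao}). With a negative exponent, the consumption terms have a favorable sign and no smallness of $w$ is needed.

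We let $c_P$ denote the constant in the Poincar\'e inequality $\av{(\psi-\av\psi)^2}\le c_P\av{|\nabla\psi|^2}$.

\begin{lem}\label{lem_neg}
Assume \eqref{init}, let $0<p\le\min\{1,D\}$, and put
\[
\sigma:=\|w_0\|_{L^\infty(\Omega)},\qquad k:=\frac\chi D,\qquad K:=k\sigma,\qquad\delta:=\frac{4c_Pe^Kp^2\sigma}D .
\]
Then for all sufficiently small $\eps$,
\begin{equation}\label{neg}
\frac1{1+\delta}\int_0^\infty Q_k[w_\eps(\cdot,t)]\,dt\le\ln\frac{u_{\eps\infty}}{\min u_0}+\frac{2K}p+1 .
\end{equation}
\end{lem}
\begin{proof}
Let $a:=ue^{-kw}$, $L:=e^{-K}/\eps$ and $f:=\min\{a,L\}^{-p/2}$, and define
\[
G(\xi):=\left\{\begin{array}{ll}\xi^{-p}+pL^{-p-1}\xi&\mbox{if }0<\xi\le L,\\ (1+p)L^{-p}&\mbox{if }\xi>L.\end{array}\right.
\]
Then $G'$ is locally Lipschitz continuous and vanishes on $[L,\infty)$, and
\begin{equation}\label{Gprop}
G(a)-aG'(a)=(1+p)f^2,\qquad f^2\le G(a)\le f^2+pL^{-p}.
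\end{equation}
In particular, $aG'(a)\le-pf^2+pL^{-p}$. For $Y:=\av{e^{kw}G(a)}$ we compute
\[
Y'=\av{G'(a)u_t}+(1+p)k\av{e^{kw}f^2w_t}.
\]
On $\{a<L\}$ we have $u<1/\eps$. By \eqref{F2}, on this set $F_\eps(u)=ae^{kw}$ and $D\nabla u-\chi uF_\eps'(u)\nabla w=De^{kw}\nabla a$. Therefore
\begin{align*}
\av{G'(a)u_t}&=-D\av{e^{kw}G''(a)|\nabla a|^2}+\av{e^{kw}w\,aG'(a)}\\
&\le-\frac{4D(1+p)}p\av{e^{kw}|\nabla f|^2}-p\av{e^{kw}wf^2}+pL^{-p}\av{e^{kw}w}.
\end{align*}
Since $w_t\le\Delta w$, we moreover have
\[
k\av{e^{kw}f^2w_t}\le-\av{e^{kw}\big(k^2f^2|\nabla w|^2+2kf\nabla f\cdot\nabla w\big)}\le\av{e^{kw}|\nabla f|^2}.
\]
Writing $\|\psi\|_*^2:=\av{e^{kw}|\psi|^2}$ and using $p\le D$, we arrive at
\begin{equation}\label{Y1}
Y'\le-p\Big\{\frac D{p^2}\|\nabla f\|_*^2+\|\sqrt wf\|_*^2\Big\}+pL^{-p}\av{e^{kw}w}.
\end{equation}

To estimate the braces from below, let $g:=Q_k[w]\le\sigma$ and $\bar f:=\av f$. As $\bar f$ is constant in space, $\sqrt g\,\|\bar f\|_*=\|\sqrt w\,\bar f\|_*$. Two applications of the triangle inequality thus give
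\[
\sqrt g\,\|f\|_*\le\|\sqrt wf\|_*+2\sqrt\sigma\,\|f-\bar f\|_* .
\]
Because $1\le e^{kw}\le e^K$, we have $\|f-\bar f\|_*^2\le c_Pe^K\|\nabla f\|_*^2$. By the choice of $\delta$, it follows that
\[
g\|f\|_*^2\le(1+\delta)\Big\{\|\sqrt wf\|_*^2+\frac{4\sigma}\delta\|f-\bar f\|_*^2\Big\}
\le(1+\delta)\Big\{\|\sqrt wf\|_*^2+\frac D{p^2}\|\nabla f\|_*^2\Big\}.
\]
Furthermore, \eqref{Gprop} shows that $g\|f\|_*^2\ge gY-pL^{-p}\av{e^{kw}w}$. Hence \eqref{Y1} and \eqref{wdecay} yield
\begin{equation}\label{Y2}
Y'+\frac{pg}{1+\delta}Y\le2L^{-p}e^K\sigma e^{-\kappa t}\qquad\mbox{for all }t>0 .
\end{equation}

Now $Y(0)\le e^{2K}(\min u_0)^{-p}+2e^KL^{-p}$, while $Y\ge\av{u^{-p}}\ge\av u^{-p}\ge u_\infty^{-p}$ by Jensen's inequality. Since $\int_0^\infty g\le\sigma/\kappa$, an integration of \eqref{Y2} gives
\[
u_\infty^{-p}\exp\Big(\frac p{1+\delta}\int_0^\infty g\Big)\le e^{2K}(\min u_0)^{-p}+c\,\eps^p
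\]
with $c$ independent of $\eps$. For small $\eps$ the right-hand side is at most $e^{2K+p}(\min u_0)^{-p}$, and \eqref{neg} follows on taking logarithms.
\end{proof}

\subsection{Comparison with migration-free dynamics}
For the rest of this section we are in the setting of Theorem \ref{theo3}, with $\sigma$ large, and write
\[
\lambda:=\ln\sigma\qquad\mbox{and}\qquad\tau_s:=\frac{s\lambda}\alpha\quad\mbox{for }s\ge0.
\]
Constants $C$ are independent of $\sigma$, $D$, $\chi$ and $\eps$, and the symbols $o$ and $O$ refer to $\sigma\to\infty$.

By \eqref{conv}, for each $\sigma$ we can fix $\eps=\eps(\sigma)$ so small that
\[
|u_{\eps\infty}-u_\infty|+\|\ln v_{\eps\infty}-\ln v_\infty\|_{L^1(\Omega)}\le\frac1\sigma .
\]
If \eqref{regime} holds, then $D\ge1$ for large $\sigma$, and we also require $\eps$ to be so small that \eqref{neg} is valid with $p=\lambda^{-3/4}$. It then suffices to prove Theorem \ref{theo3} for these solutions of \eqref{0eps}, and we drop the index $\eps$.

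As functions of $x$ and $\tau:=\sigma t$, we introduce
\[
z:=\frac w\sigma,\qquad Z:=\int_0^\tau z,\qquad V:=\frac{\gamma v}{\alpha\sigma},\qquad P:=\frac{\beta F_\eps(u)}\sigma,\qquad m:=\frac{\beta\av u}\sigma .
\]
Then $0\le z\le1$, and with $V_0:=\frac{\gamma v_0}{\alpha\sigma}$ and $b:=\phi+V_0$ we obtain from \eqref{0eps} and \eqref{Weq} that
\begin{equation}\label{scaled}
z_\tau=\frac1\sigma\Delta z-Pz-\alpha Vz,\qquad V=V_0e^{\alpha Z},\qquad Z_\tau=\frac1\sigma\Delta Z+b-V-\int_0^\tau Pz .
\end{equation}
Until Section \ref{sect_last}, the only information on the motile species that we use is
\begin{equation}\label{m}
P\ge0,\qquad\av P\le m,\qquad m'=\av{Pz},\qquad m(0)=\frac{\beta\av{u_0}}\sigma .
\end{equation}

If diffusion and $P$ are omitted, \eqref{scaled} becomes a logistic equation. With $\xi:=\alpha b\tau+\ln(V_0/\phi)$, its solution is
\begin{equation}\label{hat}
\hz=\frac b{1+e^\xi},\qquad\hV=b-\hz=V_0e^{\alpha\hZ},\qquad\alpha\hZ=\alpha\int_0^\tau\hz=\ln\frac b{V_0}-\ln(1+e^{-\xi}).
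\end{equation}
To describe it, we let $s_\star:=1/\min\phi$ and
\[
q(s):=\left\{\begin{array}{ll}1&\mbox{if }0\le s\le1,\\ 1/s&\mbox{if }1<s\le s_\star,\\ 0&\mbox{if }s>s_\star,\end{array}\right.\qquad R(s):=\int_0^sq .
\]
Explicit integration shows that
\begin{equation}\label{R}
R(s)=\alpha_\star\quad\mbox{for }s\ge s_\star,\qquad R(s_\alpha)=\min\{\alpha,\alpha_\star\},\qquad R(s)<\alpha\quad\mbox{for }s<s_\alpha .
\end{equation}

\begin{lem}\label{lem_hat}
We have $0\le\hz\le\phi$ and
\begin{equation}\label{hatder}
|\nabla\hz|+|\Delta\hz|+|\nabla\hZ|+|\Delta\hZ|\le C(1+\tau)^2\qquad\mbox{for all }\tau\ge0 .
\end{equation}
Moreover $\hz(\cdot,\tau_{2s_\star})\le C/\sigma$, and for each fixed $s\ge0$,
\begin{align}
&\tfrac\alpha\lambda\hZ(\cdot,\tau_s)\to\min\{1,s\phi\}\qquad\mbox{uniformly in }\Omega,\label{hat1}\\
&\hz(\cdot,\tau_s)\to\phi\one_{\{s\phi<1\}}\qquad\mbox{pointwise in }\{s\phi\ne1\},\label{hat2}\\
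&\|\hz(\cdot,\tau_s)\|_{L^\infty(\Omega)}\le q(s)+o(1).\label{hat3}
\end{align}
\end{lem}
\begin{proof}
The function $\hz$ decreases in $\tau$ and equals $\phi$ at $\tau=0$. Since $\nabla\ln V_0=\nabla\ln v_0$, the first and second spatial derivatives of $b$, $\ln(b/V_0)$ and $\xi$ are bounded by $C(1+\tau)$. This gives \eqref{hatder}. For fixed $s$ we have
\[
\xi(\cdot,\tau_s)=\lambda(s\phi-1)+O(1)\qquad\mbox{and}\qquad\ln(b/V_0)=\lambda+O(1)
\]
uniformly in $\Omega$. By \eqref{hat}, this implies the bound at $\tau_{2s_\star}$, \eqref{hat1}, \eqref{hat2}, and \eqref{hat3} for $s>s_\star$. For $s\le s_\star$, \eqref{hat3} follows from $\hz\le1$ and $\tau\hz\le\hZ\le(\lambda+C)/\alpha$.
\end{proof}

The actual solution deviates from this explicit one by no more than the mass of the motile species, up to a factor which is only polynomial in time. This matters because the relevant times are of order $\ln\sigma$, so that an exponential factor would change the exponents in Theorem \ref{theo3}.

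\begin{lem}\label{lem_comp}
For all $\tau\ge0$,
\begin{equation}\label{comp}
\av{|Z-\hZ|+|z-\hz|}(\tau)\le C(1+\tau)^3m(\tau).
\end{equation}
\end{lem}
\begin{proof}
We multiply
\[
(Z-\hZ)_\tau=\frac1\sigma\Delta Z-(V-\hV)-\int_0^\tau Pz
\]
by $\sgn(Z-\hZ)=\sgn(V-\hV)$. By Proposition \ref{prop_kato}, \eqref{hatder} and \eqref{m},
\[
\frac d{d\tau}\av{|Z-\hZ|}+\av{|V-\hV|}\le\frac C\sigma(1+\tau)^2+m\qquad\mbox{for a.e. }\tau>0.
\]
As $m$ is nondecreasing and $1/\sigma\le Cm$, it follows that
\begin{equation}\label{comp1}
\av{|Z-\hZ|}(\tau)+\int_0^\tau\av{|V-\hV|}\le C(1+\tau)^3m(\tau).
\end{equation}
In the same way, from
\[
(z-\hz)_\tau=\frac1\sigma\Delta z-Pz-\alpha V(z-\hz)-\alpha(V-\hV)\hz
\]
and $\hz\le1$ we get
\[
\frac d{d\tau}\av{|z-\hz|}\le\frac C\sigma(1+\tau)^2+m'+\alpha\av{|V-\hV|}.
\]
Integrating this and using \eqref{comp1}, we obtain \eqref{comp}.
\end{proof}

\subsection{Estimating migration effects from above. Proof of Theorem \ref{theo3} i)}
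Lemma \ref{lem_comp} does not bound $z$ at the places where $u$ is large. We circumvent this by treating all nutrient above the level $\max\hz$ as if the motile species had already consumed it.

\begin{lem}\label{lem_growth}
For each fixed $s>0$,
\begin{equation}\label{growth}
\ln m(\tau_s)\le\Big(\frac{R(s)}\alpha-1+o(1)\Big)\lambda .
\end{equation}
\end{lem}
\begin{proof}
Let $0\le\tau'<\tau''$ and $\ell:=\|\hz(\cdot,\tau')\|_{L^\infty(\Omega)}$, and put $y:=m+\av{(z-\ell)_+}$. By \eqref{scaled}, \eqref{m} and Proposition \ref{prop_kato},
\[
y'\le\av{Pz}-\av{Pz\one_{\{z>\ell\}}}\le\ell\av P\le\ell y\qquad\mbox{for a.e. }\tau>0.
\]
At time $\tau'$ we have $(z-\ell)_+\le|z-\hz|$. Hence Lemma \ref{lem_comp} gives
\[
m(\tau'')\le y(\tau')\,e^{\ell(\tau''-\tau')}\le C(1+\tau')^3\,m(\tau')\,e^{\ell(\tau''-\tau')}.
\]
We fix $N\in\N$ and apply this on the $N$ intervals $[\tau_{is/N},\tau_{(i+1)s/N}]$. The prefactors contribute $O(\ln\lambda)$ to $\ln m(\tau_s)$, and $\ln m(0)=-\lambda+O(1)$. By \eqref{hat3}, therefore,
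\[
\limsup_{\sigma\to\infty}\frac{\ln m(\tau_s)}\lambda\le-1+\frac1\alpha\cdot\frac sN\sum_{i=0}^{N-1}q\Big(\frac{is}N\Big).
\]
These Riemann sums converge to $R(s)$ as $N\to\infty$.
\end{proof}

It follows that the motile species has no visible effect on the nutrient before time $\tau_{s_\alpha}$, and we also obtain a bound for its final size.

\begin{lem}\label{lem_early}
For each fixed $s\in(0,s_\alpha)$,
\begin{equation}\label{early}
m(\tau_s)\to0,\qquad\av{|z-\hz|}(\tau_s)\to0,\qquad\frac\alpha\lambda Z(\cdot,\tau_s)\to\min\{1,s\phi\}\quad\mbox{in }L^1(\Omega).
\end{equation}
Moreover,
\begin{equation}\label{uup}
\ln u_\infty\le\Big(\frac{R(s_\alpha)}\alpha+o(1)\Big)\lambda .
\end{equation}
\end{lem}
\begin{proof}
By \eqref{R} and \eqref{growth}, $m(\tau_s)$ is bounded by a negative power of $\sigma$ for large $\sigma$. So \eqref{early} follows from \eqref{comp} and \eqref{hat1}. Next, $m+\av z$ is nonincreasing by \eqref{scaled} and \eqref{m}, whence
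\begin{equation}\label{minf}
\frac{\beta u_\infty}\sigma=m(\infty)\le m(\tau)+\av{z(\cdot,\tau)}\qquad\mbox{for all }\tau\ge0 .
\end{equation}
The choice $\tau=0$ gives $\ln u_\infty\le\lambda+C$. At $\tau=\tau_{2s_\star}$ we have $\hz\le C/\sigma\le Cm$, so that \eqref{minf} and \eqref{comp} yield $m(\infty)\le C\lambda^3m(\tau_{2s_\star})$. By \eqref{growth}, this means that $\ln u_\infty\le(\frac{\alpha_\star}\alpha+o(1))\lambda$. In view of \eqref{R}, the two bounds together give \eqref{uup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3} i)]
Let $s\in(0,s_\alpha)$. Since $\ln v_\infty\ge\ln v_0+\alpha Z(\cdot,\tau_s)$, Lemma \ref{lem_early} and \eqref{R} show that
\[
\liminf_{\sigma\to\infty}\frac{I_\infty}\lambda\ge\av{\min\{1,s\phi\}}-\min\Big\{1,\frac{\alpha_\star}\alpha\Big\}.
\]
Furthermore $\Theta\av\phi=m(\infty)-m(0)$. By \eqref{minf}, \eqref{early}, \eqref{hat2} and $\hz\le\phi$,
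\[
\limsup_{\sigma\to\infty}\Theta\av\phi\le\limsup_{\sigma\to\infty}\av{\hz(\cdot,\tau_s)}\le\av{\phi\one_{\{s\phi\le1\}}}.
\]
Letting $s\nearrow s_\alpha$ in both inequalities gives \eqref{3i}.
\end{proof}

\subsection{Attaining the bound. Proof of Theorem \ref{theo3} ii)}\label{sect_last}
We now evaluate the integral in Lemma \ref{lem_neg}. Up to time $\tau_s$ this is possible by \eqref{early}. The remaining part of the integral controls all later growth of the sessile species, so that the fully nonlinear stage of the evolution need not be analyzed.

\begin{lem}\label{lem_ulow}
Assume \eqref{regime}. Then for each fixed $s\in(0,s_\alpha)$,
\begin{equation}\label{ulow}
R(s)+\frac\alpha\lambda\av{Z(\cdot,\infty)-Z(\cdot,\tau_s)}\le\frac\alpha\lambda\ln u_\infty+o(1).
\end{equation}
\end{lem}
\begin{proof}
In Lemma \ref{lem_neg} we have $p=\lambda^{-3/4}$ and $K=\chi\sigma/D\le\ln\lambda$. Therefore
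\[
\delta=\frac{4c_PKe^Kp^2}\chi\le\frac{4c_P\ln\lambda}{\sqrt\lambda\,\inf\chi}\to0\qquad\mbox{and}\qquad\frac Kp\le\lambda^{3/4}\ln\lambda=o(\lambda).
\]
Since $Q_k[w]\,dt=Q_K[z]\,d\tau$ and $|\ln u_\infty|=O(\lambda)$, \eqref{neg} implies that
\begin{equation}\label{ulow1}
\int_0^\infty Q_K[z(\cdot,\tau)]\,d\tau\le\ln u_\infty+o(\lambda).
\end{equation}
By \eqref{Qmon}, the part of this integral over $(\tau_s,\infty)$ is at least $\av{Z(\cdot,\infty)-Z(\cdot,\tau_s)}$.

For the other part we fix $K_0>0$, so that $K\ge K_0$ for large $\sigma$. For all but countably many $s'\in(0,s)$, the set $\{s'\phi=1\}$ has measure zero. For these $s'$, \eqref{early} and \eqref{hat2} show that $z(\cdot,\tau_{s'})\to\psi_{s'}:=\phi\one_{\{s'\phi<1\}}$ in $L^1(\Omega)$. As $0\le z\le1$, \eqref{Qmon} and dominated convergence give
\[
\liminf_{\sigma\to\infty}\frac\alpha\lambda\int_0^{\tau_s}Q_K[z]\,d\tau
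\ge\lim_{\sigma\to\infty}\int_0^sQ_{K_0}[z(\cdot,\tau_{s'})]\,ds'=\int_0^sQ_{K_0}[\psi_{s'}]\,ds' .
\]
Because $\Omega$ is connected, the continuous function $\phi$ takes all values between $\min\phi$ and $1$. Hence $\|\psi_{s'}\|_{L^\infty(\Omega)}=q(s')$ for all $s'\ne s_\star$. By \eqref{Qmon}, the last integral thus tends to $R(s)$ as $K_0\to\infty$, and \eqref{ulow} follows from \eqref{ulow1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3} ii)]
The second summand in \eqref{ulow} is nonnegative. Letting $s\nearrow s_\alpha$ and recalling \eqref{uup}, we see that $\frac\alpha\lambda\ln u_\infty\to R(s_\alpha)$, which is the first statement in \eqref{exponents}. Inserting this into \eqref{ulow} gives
\[
\limsup_{\sigma\to\infty}\frac\alpha\lambda\av{|Z(\cdot,\infty)-Z(\cdot,\tau_s)|}\le R(s_\alpha)-R(s)\le s_\alpha-s .
\]
As $\ln v_\infty=\ln v_0+\alpha Z(\cdot,\infty)$, together with \eqref{early} this yields
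\[
\limsup_{\sigma\to\infty}\av{\Big|\frac{\ln v_\infty}\lambda-\min\{1,s_\alpha\phi\}\Big|}\le2(s_\alpha-s)\qquad\mbox{for all }s\in(0,s_\alpha).
\]
This completes the proof of \eqref{exponents}, and hence of the first statement in \eqref{3ii}.

It remains to estimate $\Theta$. By \eqref{exponents}, $V_\infty:=\frac{\gamma v_\infty}{\alpha\sigma}$ tends to zero in measure on $\{s_\alpha\phi<1\}$. According to \eqref{ell}, we have $V_\infty-b\le\frac1\sigma\Delta Z(\cdot,\infty)$. We multiply this by the indicator function of
\[
\{V_\infty>b\}=\Big\{Z(\cdot,\infty)>\frac1\alpha\ln\frac b{V_0}\Big\}
\]
and infer from Proposition \ref{prop_kato} that $\av{(V_\infty-b)_+}\le C/\sigma$. Since $V_\infty=\min\{V_\infty,b\}+(V_\infty-b)_+$ and $b\to\phi$ uniformly, it follows that
\[
\limsup_{\sigma\to\infty}\av{V_\infty}\le\av{\phi\one_{\{s_\alpha\phi\ge1\}}}.
\]
Finally, \eqref{balance} says that $\Theta\av\phi=\av\phi-\av{V_\infty-V_0}$, which gives the second statement in \eqref{3ii}.
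\end{proof}

\section{Appendix}
\subsection{Jensen's inequality under an obstacle constraint}
The following is the water-filling principle from convex optimization.

\begin{prop}\label{prop_jensen}
Let $\mu\ge0$, and let $\psi\in L^1(\Omega)$ satisfy $\psi\ge v_0$ and $\av{\psi-v_0}\le\mu$. Then $\av{\ln(\psi/v_0)}\le H(\mu)$, with $H$ as in \eqref{H}.
\end{prop}
\begin{proof}
Let $h=h(\mu)$ and $\psi_\star:=\max\{h,v_0\}$. Then
\[
\ln\psi-\ln\psi_\star\le\frac{\psi-\psi_\star}{\psi_\star}\le\frac{\psi-\psi_\star}h ,
\]
because $\psi\ge v_0=\psi_\star$ wherever $\psi_\star>h$. The right-hand side has nonpositive average, since $\av{\psi_\star-v_0}=\mu$.
\end{proof}

\subsection{Kato's inequality with a boundary term}
This form of Kato's inequality allows for comparison functions which do not satisfy the boundary condition.

\begin{prop}\label{prop_kato}
Let $S=\sgn$ or $S=\one_{(0,\infty)}$. If $\psi\in W^{2,2}(\Omega)$ with $\partial_\nu\psi=0$ on $\pO$, and if $\widehat\psi\in W^{2,\infty}(\Omega)$, then
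\[
\io S(\psi-\widehat\psi)\,\Delta\psi\le\io|\Delta\widehat\psi|+\int_{\pO}|\partial_\nu\widehat\psi| .
\]
\end{prop}
\begin{proof}
Take nondecreasing $S_j\in C^1(\R)$ with bounded derivatives such that $|S_j|\le1$ and $S_j\to S$ pointwise. With $d:=\psi-\widehat\psi$,
\[
\io S_j(d)\Delta\psi=-\io S_j'(d)|\nabla d|^2-\int_{\pO}S_j(d)\,\partial_\nu\widehat\psi+\io S_j(d)\Delta\widehat\psi
\le\int_{\pO}|\partial_\nu\widehat\psi|+\io|\Delta\widehat\psi| .
\]
The claim follows on letting $j\to\infty$.
\end{proof}

\end{document}
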